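\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\allowdisplaybreaks
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathcal A}
\newcommand{\D}{\mathcal D}
\newcommand{\U}{\mathcal U}
\newcommand{\K}{\mathcal K}
\newcommand{\Cs}{\mathcal C}

\begin{document}
\title{\bf The Multi-fluid Euler--Maxwell System with a Single Damped Species in the Whole Space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct global smooth solutions near a constant state for the multi-fluid Euler--Maxwell system in one, two and three space dimensions when friction acts on as few as one of the species. The other species are compressible gases with pressure and with no dissipation of their own. They are assumed to have zero canonical vorticity and pairwise distinct sound speeds, and both assumptions are necessary for the result. In particular, the two-fluid system is covered for all values of the physical parameters. In two and three dimensions the data are only required to be small in $H^N$ with $N>\frac d2+5$. We also obtain the optimal $L^2$ decay rate in these dimensions and show that the magnetic field decays much faster than it does when every species is damped.
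\end{abstract}

\section{Introduction and main results}

A plasma made of $M\geq2$ species of charged particles, each treated as an inviscid barotropic gas, is described by the multi-fluid Euler--Maxwell system
\begin{equation}\label{EM}
\begin{cases}
\partial_tn_\alpha+\nabla\cdot(n_\alpha u_\alpha)=0,\\
m_\alpha(\partial_tu_\alpha+u_\alpha\cdot\nabla u_\alpha)+\nabla h_\alpha(n_\alpha)
=q_\alpha(E+u_\alpha\times B)-m_\alpha\nu_\alpha u_\alpha,\\
\partial_tE-\nabla\times B=-\sum_\alpha q_\alpha n_\alpha u_\alpha,\\
\partial_tB+\nabla\times E=0,
\end{cases}
\end{equation}
together with
\begin{equation}\label{Gauss}
\nabla\cdot E=\sum_\alpha q_\alpha(n_\alpha-\bar n_\alpha),\qquad \nabla\cdot B=0.
\end{equation}
Here $n_\alpha>0$ and $u_\alpha\in\R^3$ are the density and velocity of species $\alpha\in\{1,\dots,M\}$, and $E,B\in\R^3$ are the electric and magnetic fields. The unknowns depend on $t\geq0$ and $x\in\R^d\subset\R^3$, where $d\in\{1,2,3\}$. The masses $m_\alpha>0$, charges $q_\alpha\neq0$, equilibrium densities $\bar n_\alpha>0$ and friction coefficients $\nu_\alpha\geq0$ are constants. The enthalpy $h_\alpha$ is smooth and is related to the pressure $p_\alpha$ by $h_\alpha'(n)=p_\alpha'(n)/n>0$.

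We divide the species into the damped and the undamped ones,
\[
\D=\{\alpha:\nu_\alpha>0\},\qquad \U=\{\alpha:\nu_\alpha=0\},
\]
and assume throughout that both sets are nonempty. The basic example is the two-fluid system with $\nu_1>0=\nu_2$. Our question is whether friction on one species prevents the formation of shocks in the others, which feel it only through the electromagnetic field.

For $\alpha\in\U$ the canonical vorticity $\Omega_\alpha=m_\alpha\nabla\times u_\alpha+q_\alpha B$ solves $\partial_t\Omega_\alpha=\nabla\times(u_\alpha\times\Omega_\alpha)$. Hence the condition
\begin{equation}\label{London}
m_\alpha\nabla\times u_\alpha+q_\alpha B=0,\qquad\alpha\in\U,
\end{equation}
is propagated by smooth solutions, as is \eqref{Gauss}. This is the irrotationality condition of the undamped theory \cite{GM,GIP}. It is also London's equation \cite{London}, so that \eqref{EM}--\eqref{London} can be read as a nonlinear model of a charged superfluid coupled to a resistive normal fluid. No condition is imposed on the vorticity of the damped species. Under \eqref{London}, the undamped momentum equations become
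\begin{equation}\label{Bernoulli}
m_\alpha\partial_tu_\alpha+\nabla\Big(\frac{m_\alpha}2|u_\alpha|^2+h_\alpha(n_\alpha)\Big)=q_\alpha E,\qquad\alpha\in\U.
\end{equation}

To reformulate the problem, we introduce the sound speeds and the signed plasma frequencies
\[
c_\alpha=\sqrt{\bar n_\alpha h_\alpha'(\bar n_\alpha)/m_\alpha},\qquad
\omega_\alpha=q_\alpha\sqrt{\bar n_\alpha/m_\alpha},
\]
and the perturbation $U=(a,v,E,B)\in\R^{4M+6}$, where
\[
a_\alpha=\sqrt{h_\alpha'(\bar n_\alpha)}\,(n_\alpha-\bar n_\alpha),\qquad v_\alpha=\sqrt{m_\alpha\bar n_\alpha}\,u_\alpha.
\]
The Cauchy problem then reads
\begin{equation}\label{Cauchy}
\partial_tU=\A(D)U+G,\qquad U(0)=U_0.
\end{equation}
The term $G$ is at least quadratic, and $\A(\xi)$ is the matrix of the linear system
\begin{equation}\label{linear}
\begin{cases}
a_\alpha'=-ic_\alpha\xi\cdot v_\alpha,\qquad v_\alpha'=-ic_\alpha\xi a_\alpha+\omega_\alpha E-\nu_\alpha v_\alpha,\\
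E'=i\xi\times B-\sum_\alpha\omega_\alpha v_\alpha,\qquad B'=-i\xi\times E.
\end{cases}
\end{equation}
Our only hypothesis on the parameters is
\begin{equation}\label{H}
c_\alpha\neq c_\beta\quad\text{for all distinct }\alpha,\beta\in\U.
\end{equation}

We use the following notation. The letters $C$ and $\kappa$ denote positive constants which may change from line to line. We write $f\lesssim g$ for $f\leq Cg$, and $f\sim g$ for $f\lesssim g\lesssim f$. The norm and inner product of $L^2(\R^d)$ are $\|\cdot\|$ and $(\cdot,\cdot)$, the $L^p$ norm is $\|\cdot\|_p$, and $\|f\|_{\dot H^k}=\||D|^kf\|$. Fix a smooth radial function $\chi$ with values in $[0,1]$, equal to $1$ for $|\xi|\leq\frac12$ and to $0$ for $|\xi|\geq1$, and put
\[
S_j=\chi(2^{-j}D),\qquad\Delta_j=S_{j+1}-S_j,\qquad
\|f\|_{\dot B^{-s}_{2,\infty}}=\sup_{j\in\mathbb Z}2^{-js}\|\Delta_jf\|.
\]
Recall that $\dot H^{-s}\subset\dot B^{-s}_{2,\infty}$ and $L^1\subset\dot B^{-d/2}_{2,\infty}$. The size of the data is measured by
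\begin{equation}\label{Y0}
Y_0=\begin{cases}
\|U_0\|_{H^N},& d=2,3,\\
\|U_0\|_{H^N}+\|U_0\|_{\dot B^{-1/2}_{2,\infty}},& d=1.
\end{cases}
\end{equation}

Our first result is the global existence theorem.

\begin{theorem}\label{Th1}
Assume \eqref{H}, and let $N>\frac d2+5$ be a real number. If $U_0$ satisfies \eqref{Gauss}, \eqref{London} and $Y_0$ is sufficiently small, then \eqref{EM} has a unique global solution with $U(0)=U_0$,
\[
U\in C([0,\infty);H^N)\cap C^1([0,\infty);H^{N-1}),\qquad n_\alpha\geq\bar n_\alpha/2.
\]
It satisfies
\begin{equation}\label{main}
(1+t)^{\frac12}\|U(t)\|_\infty+(1+t)\|\nabla U(t)\|_\infty\lesssim Y_0,\qquad
\|U(t)\|_{H^N}\lesssim Y_0(1+t)^{CY_0}.
\end{equation}
When $d=3$, one has $\|U(t)\|_{H^N}\lesssim Y_0$.
\end{theorem}

\begin{remark}
We comment on the scope of Theorem \ref{Th1}.
\begin{itemize}
\item For two fluids, \eqref{H} is void. The masses, charges and pressure laws are then arbitrary, and the sound speeds may coincide with each other or with the speed of light.
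\item For $d=1$, solutions with $B=0$ and with $u_\alpha$, $E$ parallel to the $x$-axis satisfy \eqref{London} automatically. Thus the theorem contains the one-dimensional bipolar Euler--Poisson system with one undamped carrier, for data small in $H^N\cap L^1$.
\item The smallness threshold depends on the positive $\nu_\alpha$, so we obtain nothing in the frictionless limit. We do not claim that the index $\frac d2+5$ is optimal.
\end{itemize}
\end{remark}

The next result gives decay rates under a low frequency condition. For $d=2,3$ the corresponding norm need not be small.

\begin{theorem}\label{Th2}
Let $0<s\leq\frac d2$, with $s=\frac12$ if $d=1$. Let $k\geq\frac d2+1+s$ and $N>3k+2s$. In the setting of Theorem \ref{Th1}, with a smallness threshold which may also depend on $k$ and $s$, suppose that $U_0\in\dot B^{-s}_{2,\infty}$. Then the following hold, with constants depending on $U_0$.
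\begin{itemize}
\item[(1)] For $0\leq l\leq k$,
\begin{equation}\label{decay1}
\|U(t)\|_{\dot H^l}\lesssim(1+t)^{-\frac{l+s}2}.
\end{equation}
\item[(2)] The fields and the damped velocities decay faster:
\begin{equation}\label{decay2}
\|E(t)\|+\sum_{\alpha\in\D}\|u_\alpha(t)\|\lesssim(1+t)^{-\frac{1+s}2},\qquad
\|B(t)\|\lesssim(1+t)^{-\frac d4-\frac12-s}.
\end{equation}
If there is only one undamped species, its velocity also obeys the first bound.
\item[(3)] If $d\geq2$, $s=\frac d2$, $U_0\in L^1$ and $\int(n_\alpha(0)-\bar n_\alpha)\,dx\neq0$ for some $\alpha$, then $\|U(t)\|\sim t^{-d/4}$ for large $t$.
\end{itemize}
\end{theorem}

\begin{remark}
For $d=3$, $N>15$ and integrable data, the $L^2$ norms of $U$, $E$ and $B$ are $O(t^{-3/4})$, $O(t^{-5/4})$ and $O(t^{-11/4})$, respectively. When both fluids are damped, the magnetic field diffuses and its rate is $t^{-3/4}$, cf.\ \cite{DLZ,DLZ2}. The faster rate found here is a form of the Meissner effect: the undamped fluid screens magnetic fields of long wavelength.
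\end{remark}

Finally, neither of our two structural assumptions can be removed.

\begin{theorem}\label{Th3}
\begin{itemize}
\item[(1)] For every system which violates \eqref{H}, the conclusion of Theorem \ref{Th1} is false.
\item[(2)] Suppose that two undamped species have opposite charges, the same mass and equilibrium density, and the pressure law $p(n)=n^2$. Then there are data $U_0\in C_c^\infty$ satisfying \eqref{Gauss}, \eqref{London}, with $Y_0$ arbitrarily small, for which the smooth solution breaks down in finite time.
\item[(3)] There is $\kappa_0>0$ such that \eqref{London} holds for every global smooth solution of \eqref{EM} with $\|B(t)\|_\infty\lesssim(1+t)^{-1/2}$ and $\|\nabla u_\alpha(t)\|_\infty\leq\kappa_0(1+t)^{-1}$ for $\alpha\in\U$.
\end{itemize}
\end{theorem}

We now review earlier work on small smooth solutions of \eqref{EM}, most of which concerns two extreme cases.

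When every species is damped, global existence and decay are well understood. We refer to Duan \cite{Duan} and Ueda--Wang--Kawashima \cite{UWK} for one fluid, and to Duan--Liu--Zhu \cite{DLZ,DLZ2}, Peng \cite{Peng} and Xu--Xiong--Kawashima \cite{XXK} for two fluids. The dissipation is of regularity-loss type there, but the loss affects only the electromagnetic field, whose equations have a linear principal part.

When no species is damped, one relies on dispersion. Following Guo's work on the Euler--Poisson system \cite{Guo}, global irrotational solutions were constructed for the electron fluid by Germain--Masmoudi \cite{GM} and Deng--Ionescu--Pausader \cite{DIP}, and for two fluids in $\R^3$ by Guo--Ionescu--Pausader \cite{GIP}. These results require localized and very smooth data. They do not cover the intermediate case, in which the canonical vorticity of a damped species is no longer conserved.

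The work closest to ours is that of Choi--Tang--Zou \cite{CTZ}. They proved global existence and decay for a bipolar Euler--Poisson system in which one fluid is damped and the other is undamped and \emph{pressureless}. They observed that the Poisson field transfers the damping to the undamped fluid with a loss of regularity. A pressureless fluid carries no sound waves, and their model has no magnetic field. To our knowledge, global existence was not known for the partially damped Euler--Maxwell system with pressure. The following difficulties have to be overcome.
\begin{itemize}
\item Sound waves of frequency $\xi$ in an undamped species are in general damped only at the rate $|\xi|^{-4}$. The regularity loss thus affects the quasilinear part of the system, and the dissipation cannot absorb the top order terms.
\item With several undamped species, their velocities decay no faster than the densities. The terms of order zero in the current and the Lorentz force then have coefficients which we cannot expect to be integrable in time.
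\item In low dimensions, the available decay of $\|\nabla U\|_\infty$ is just short of integrable.
\end{itemize}

The main ideas of the proof are as follows.
\begin{itemize}
\item We show that the damped velocities observe the whole linearized solution on a time interval of length $|\xi|^{-1}$, and we use a weighted Gramian over this interval as the interactive functional. Because the interval is so short, the nonlinear error has the coefficient $\|U\|_\infty^2$, which decays as fast as $\|\nabla U\|_\infty$. The link between observability and decay is classical, see Haraux \cite{Haraux} and Beauchard--Zuazua \cite{BZ}. Weighted Gramians are used in feedback stabilization, see Komornik \cite{Komornik}.
\item We work on dyadic blocks, as in Danchin \cite{Danchin}. For the undamped species we use the full second variation of the physical energy, including its density--velocity cross term. Together with \eqref{Bernoulli}, this cancels the dangerous terms of order zero.
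\item We let the highest norm grow slowly and trade derivatives for the decay of a lower norm. This way of handling regularity loss is due to Hosono--Kawashima \cite{HK} and was developed for the Vlasov--Maxwell--Landau system in \cite{DuanVML,LZ}. Negative norms of the data are used as in \cite{GW,SS}.
\end{itemize}

Section 2 contains the calculus inequalities and the analysis of the matrix $\A(\xi)$. The nonlinear estimates are derived in Section 3, and the three theorems are proved in Section 4.

\section{Preliminary}

We begin with two standard inequalities. If $i\in\{0,1\}$ and $k>i+\frac d2$, then
\begin{equation}\label{GN}
\|\nabla^if\|_\infty\lesssim\|f\|^{1-\theta}\|f\|_{\dot H^k}^{\theta},\qquad\theta=\frac{i+d/2}{k}.
\end{equation}
If $F$ is smooth, $F(0)=0$, $k>0$ and $f\in H^k\cap L^\infty$, then
\begin{equation}\label{Moser}
\|F(f)\|_{\dot H^k}\leq C(\|f\|_\infty)\|f\|_{\dot H^k}.
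\end{equation}
The inhomogeneous form of \eqref{Moser} is in \cite[Chapter 2]{BCD}, and the form above follows from it by scaling.

The first lemma collects the dyadic estimates we need. For $j\in\mathbb Z$ put
\[
\rho_j(f)=2^{-j}\|\nabla(1-S_{j-3})f\|,\qquad R_j(f,g)=\Delta_j(fg)-f\Delta_jg-g\Delta_jf.
\]
By Plancherel's theorem,
\begin{equation}\label{rho}
\|\Delta_jf\|\lesssim\rho_j(f),\qquad\sum_{j\in\mathbb Z}2^{2jk}\rho_j(f)^2\lesssim\|f\|_{\dot H^k}^2\quad(k>1).
\end{equation}

\begin{lemma}\label{LP}
Let $f,g\in H^1\cap W^{1,\infty}$ and $\rho=\rho_j(f)+\rho_j(g)$. Then
\begin{align}
\|\Delta_j(fg)\|+2^{-j}\|\Delta_j(f\nabla g)\|&\lesssim\|(f,g)\|_\infty\,\rho,\label{LP1}\\
\|[\Delta_j,f]\nabla g\|+2^j\|R_j(f,g)\|+\|\nabla R_j(f,g)\|&\lesssim\|\nabla(f,g)\|_\infty\,\rho.\label{LP2}
\end{align}
In particular, for $k>1$,
\begin{equation}\label{product}
\|fg\|_{\dot H^k}+\|f\nabla g\|_{\dot H^{k-1}}\lesssim\|(f,g)\|_\infty\|(f,g)\|_{\dot H^k}.
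\end{equation}
\end{lemma}

\begin{proof}
Write $f=f^\flat+f^\sharp$ with $f^\flat=S_{j-3}f$, and similarly for $g$. We have
\[
\|f^\sharp\|\lesssim\rho_j(f),\qquad\|f^\sharp\|_\infty\lesssim2^{-j}\|\nabla f\|_\infty,\qquad
\|\nabla f^\flat\|_\infty\lesssim\min\{2^j\|f\|_\infty,\|\nabla f\|_\infty\}.
\]
The operator $\Delta_j$ annihilates $f^\flat$, $g^\flat$, $f^\flat g^\flat$ and $f^\flat\nabla g^\flat$. Therefore
\[
\Delta_j(fg)=\Delta_j(fg^\sharp+f^\sharp g^\flat),\qquad
\Delta_j(f\nabla g)=\Delta_j(f\nabla g^\sharp+f^\sharp\nabla g^\flat),
\]
which gives \eqref{LP1}. Then \eqref{product} follows from \eqref{rho}. Moreover,
\begin{align*}
[\Delta_j,f]\nabla g&=[\Delta_j,f]\nabla g^\sharp+\Delta_j(f^\sharp\nabla g^\flat),\\
R_j(f,g)&=[\Delta_j,f]g^\sharp+[\Delta_j,g^\flat]f^\sharp-g^\sharp\Delta_jf,\\
\nabla R_j(f,g)&=[\Delta_j,f]\nabla g+[\Delta_j,g]\nabla f-\nabla f\,\Delta_jg-\nabla g\,\Delta_jf.
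\end{align*}
Writing $\Delta_j$ as a convolution gives $\|[\Delta_j,f]w\|\lesssim2^{-j}\|\nabla f\|_\infty\|w\|$, and \eqref{LP2} follows.
\end{proof}

We turn to the linear system \eqref{linear}. For $V=(a,v,E,B)\in\mathbb C^{4M+6}$,
\begin{equation}\label{diss}
\operatorname{Re}\langle\A(\xi)V,V\rangle=-\sum_{\alpha\in\D}\nu_\alpha|v_\alpha|^2,
\end{equation}
so $e^{t\A(\xi)}$ is a contraction for $t\geq0$. Let $\Pi$ be the orthogonal projection onto the components $v_\alpha$, $\alpha\in\D$. The constraints \eqref{Gauss} and \eqref{London} are linear. They state that $\hat U(\xi)$ lies in the subspace $\Cs(\xi)$ defined by
\begin{equation}\label{constraints}
i\xi\cdot E=\sum_\alpha\frac{\omega_\alpha}{c_\alpha}a_\alpha,\qquad\xi\cdot B=0,\qquad
i\xi\times v_\alpha+\omega_\alpha B=0\quad(\alpha\in\U).
\end{equation}
A direct computation shows that $\Cs(\xi)$ is invariant under $\A(\xi)$. The following short time observability inequality is the basis of our high frequency estimates.

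\begin{lemma}\label{obs}
Assume \eqref{H} and let $r_0>0$. There is $\kappa>0$ such that, for $|\xi|\geq r_0$ and $V\in\Cs(\xi)$,
\begin{equation}\label{obs1}
|\xi|\int_0^{1/|\xi|}\big|\Pi e^{t\A(\xi)}V\big|^2dt\geq\kappa|\xi|^{-4}|V|^2.
\end{equation}
\end{lemma}

\begin{proof}
Let $\epsilon=1/|\xi|$, $\zeta=\xi/|\xi|$ and $t=\epsilon\tau$. Put
\[
(\theta_\alpha,\theta_\alpha^*)=(\epsilon^2,1)\quad(\alpha\in\D),\qquad
(\theta_\alpha,\theta_\alpha^*)=(1,\epsilon^2)\quad(\alpha\in\U).
\]
Define $\tilde V$ by $(a_\alpha,v_\alpha)=\theta_\alpha(\tilde a_\alpha,\tilde v_\alpha)$ and $(E,B)=\epsilon(\tilde E,\tilde B)$. Dropping the tildes from the components, we obtain in the time variable $\tau$
\begin{equation}\label{scaled}
\begin{cases}
a_\alpha'=-ic_\alpha\zeta\cdot v_\alpha,\qquad
v_\alpha'=-ic_\alpha\zeta a_\alpha+\theta_\alpha^*\omega_\alpha E-\epsilon\nu_\alpha v_\alpha,\\
E'=i\zeta\times B-\sum_\alpha\theta_\alpha\omega_\alpha v_\alpha,\qquad B'=-i\zeta\times E,
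\end{cases}
\end{equation}
with the constraints
\begin{equation}\label{scaledc}
i\zeta\cdot E=\sum_\alpha\theta_\alpha\frac{\omega_\alpha}{c_\alpha}a_\alpha,\qquad\zeta\cdot B=0,\qquad
i\zeta\times v_\alpha+\epsilon^2\omega_\alpha B=0\quad(\alpha\in\U).
\end{equation}
These relations make sense for all $\epsilon\in[0,1/r_0]$, and \eqref{scaled} preserves \eqref{scaledc} also at $\epsilon=0$. Since $|V|\lesssim|\tilde V|$ and $\Pi V=\epsilon^2\Pi\tilde V$, it suffices to prove
\begin{equation}\label{obs2}
\int_0^1|\Pi\tilde V(\tau)|^2d\tau\geq\kappa|\tilde V(0)|^2.
\end{equation}

The left side of \eqref{obs2} is continuous on the compact set of triples $(\epsilon,\zeta,\tilde V(0))$ satisfying $0\leq\epsilon\leq1/r_0$, $|\zeta|=|\tilde V(0)|=1$ and \eqref{scaledc}. Suppose that it vanishes at one such triple. By analyticity, $\Pi\tilde V(\tau)=0$ for all $\tau$. The span of this orbit is a nontrivial invariant subspace. It therefore contains an eigenvector of \eqref{scaled}, with eigenvalue $\mu$ say, which satisfies \eqref{scaledc} and has $v_\alpha=0$ for $\alpha\in\D$. We show that no such eigenvector exists.

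\emph{Case $\mu\neq0$.} For $\alpha\in\D$, the first two equations of \eqref{scaled} give $a_\alpha=0$ and $E=0$. The last one then gives $B=0$. For $\alpha\in\U$ we get
\[
\mu v_\alpha=-ic_\alpha\zeta a_\alpha,\qquad(\mu^2+c_\alpha^2)a_\alpha=0.
\]
By \eqref{H}, at most one $a_\alpha$ is nonzero. The first constraint in \eqref{scaledc} forces this one to vanish too. Hence $a=0$ and $v=0$.

\emph{Case $\mu=0$.} Now $\zeta\cdot v_\alpha=0$ for all $\alpha$. The velocity equation of a damped species shows that $E=\phi\zeta$ for a scalar $\phi$, and then $ic_\alpha a_\alpha=\theta_\alpha^*\omega_\alpha\phi$ for all $\alpha$. Since $\theta_\alpha\theta_\alpha^*=\epsilon^2$, the first constraint becomes
\[
\Big(1+\epsilon^2\sum_\alpha\omega_\alpha^2c_\alpha^{-2}\Big)\phi=0.
\]
Thus $E=0$ and $a=0$. Next, apply $i\zeta\times$ to the equation $i\zeta\times B=\sum_{\alpha\in\U}\omega_\alpha v_\alpha$. The other two constraints give
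\[
\Big(1+\epsilon^2\sum_{\alpha\in\U}\omega_\alpha^2\Big)B=0.
\]
Hence $B=0$, then $\zeta\times v_\alpha=0$, and finally $v=0$.

In both cases the eigenvector is zero, which is absurd. This proves \eqref{obs2}.
\end{proof}

At low frequencies it is enough to locate the eigenvalues, because of the following elementary fact.

\begin{lemma}\label{matrix}
Let $L$ generate a contraction semigroup on a Hilbert space of dimension at most $n$. If its eigenvalues satisfy $\operatorname{Re}\lambda\leq-\gamma<0$, then $|e^{tL}|\leq C(n)e^{-\gamma t/2}$.
\end{lemma}

\begin{proof}
The matrix $T=e^{L/\gamma}$ has norm at most $1$ and spectrum in $\{|z|\leq e^{-1}\}$. By Cramer's rule, $|(z-T)^{-1}|\leq C(n)$ on the circle $|z|=e^{-1/2}$. Cauchy's formula gives $|T^m|\leq C(n)e^{-m/2}$ for integers $m\geq0$, and the claim follows by contractivity.
\end{proof}

Let $P$ be the orthogonal projection onto
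\[
\mathcal F=\{V:\ a=0,\ B=0,\ v_\alpha=\omega_\alpha w\ \text{for all }\alpha\in\U\text{ and some }w\in\mathbb C^3\}.
\]
Then $|E|+|\Pi V|\lesssim|PV|$. If $\U$ has one element, we also have $|v|\leq|PV|$. The matrix $\A(0)$ takes values in $\mathcal F$ and vanishes on $\mathcal F^\perp$, so $\A(0)=P\A(0)P$. An eigenvector of $\A(0)$ in $\mathcal F$ with $\operatorname{Re}\lambda=0$ would have $\Pi V=0$ by \eqref{diss}, hence $E=0$, and hence $w=0$. There is thus no such eigenvector, and
\begin{equation}\label{Hurwitz}
|e^{t\A(0)}P|\lesssim e^{-\kappa t}.
\end{equation}

\begin{lemma}\label{low}
Assume \eqref{H}. For $0<|\xi|\leq1$ and $t\geq0$, the following hold.
\begin{itemize}
\item[(i)] $|e^{t\A(\xi)}V|\lesssim e^{-\kappa|\xi|^2t}|V|$ for $V\in\Cs(\xi)$.
\item[(ii)] $|e^{t\A(\xi)}P|+|Pe^{t\A(\xi)}|\lesssim e^{-\kappa t}+|\xi|$.
\item[(iii)] For $V\in\Cs(\xi)$, the magnetic component of $e^{t\A(\xi)}V$ is bounded by $C|\xi|e^{-\kappa t}|V|$.
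\end{itemize}
\end{lemma}

\begin{proof}
(i) By \eqref{diss} and Lemma \ref{matrix}, we need only show that $|\Pi V|\geq\kappa|\xi|$ for every unit eigenvector $V\in\Cs(\xi)$. Suppose instead that $|\Pi V|=o(r)$, where $r=|\xi|$, along a sequence of unit eigenvectors with eigenvalues $\lambda$. These eigenvalues are bounded. Since $|\Pi e^{t\A(\xi)}V|\leq|\Pi V|$ for an eigenvector, Lemma \ref{obs} forces $r\to0$.

The velocity equation of a damped species gives $E=O(r)$, and the last constraint in \eqref{constraints} gives $B=O(r)$. Hence $|(a,v)|\to1$, and the first two equations in \eqref{linear} show that $\lambda=O(r)$. Along a subsequence,
\[
\xi/r\to\zeta,\qquad\lambda/r\to\mu,\qquad(E,B)/r\to(E_*,B_*),
\]
and $(a,v)$ tends to a unit vector, still denoted by $(a,v)$. The limit has $v_\alpha=0$ for $\alpha\in\D$ and satisfies
\begin{gather*}
\mu a_\alpha=-ic_\alpha\zeta\cdot v_\alpha,\qquad\mu v_\alpha=-ic_\alpha\zeta a_\alpha+\omega_\alpha E_*\qquad(1\leq\alpha\leq M),\\
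\sum_\alpha\frac{\omega_\alpha}{c_\alpha}a_\alpha=0,\qquad\sum_{\alpha\in\U}\omega_\alpha v_\alpha=0,\qquad
i\zeta\times v_\alpha+\omega_\alpha B_*=0\quad(\alpha\in\U).
\end{gather*}

If $\mu\neq0$, then $a_\alpha=0$ for $\alpha\in\D$, $E_*=0$, and $(\mu^2+c_\alpha^2)a_\alpha=0$ for $\alpha\in\U$. As in Lemma \ref{obs}, \eqref{H} and the first relation in the second line give $a=0$, and then $v=0$.

If $\mu=0$, then $\zeta\cdot v_\alpha=0$, $E_*=\phi\zeta$ and $ic_\alpha a_\alpha=\omega_\alpha\phi$. The first relation in the second line gives $\phi=0$, so $a=0$. The other two give $B_*=0$ and $\zeta\times v_\alpha=0$, so $v=0$. Both cases contradict $|(a,v)|=1$.

(ii) By Duhamel's formula,
\[
e^{t\A(\xi)}P=e^{t\A(0)}P+\int_0^te^{(t-\tau)\A(\xi)}\big(\A(\xi)-\A(0)\big)e^{\tau\A(0)}P\,d\tau.
\]
The first bound follows from \eqref{Hurwitz} and contractivity. For the second, exchange the roles of the two semigroups in Duhamel's formula.

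(iii) The transverse part $(0,v^\perp,E^\perp,B)$ of a solution in $\Cs(\xi)$, where $\perp$ refers to $\xi$, is again a solution in $\Cs(\xi)$. For such a transverse vector write $B=i\xi\times A$ with $A\perp\xi$. Then \eqref{constraints} gives $v_\alpha=-\omega_\alpha A$ for $\alpha\in\U$.

If this vector is an eigenvector, a damped velocity equation yields $|E|\lesssim|\Pi V|$. The equation for $E$ reads
\[
\Big(|\xi|^2+\sum_{\alpha\in\U}\omega_\alpha^2\Big)A=\lambda E+\sum_{\alpha\in\D}\omega_\alpha v_\alpha.
\]
Hence $|V|\lesssim|\Pi V|$, and so $\operatorname{Re}\lambda\leq-\kappa$. By Lemma \ref{matrix}, the transverse part decays like $e^{-\kappa t}$. It remains to note that $|B|\lesssim|\xi||v^\perp|$.
\end{proof}

We close this section by recording the structure of $G$. We use \eqref{Bernoulli} for the undamped species. Up to constant factors, the components of $G$ consist of the terms
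\[
\begin{array}{ll}
\nabla\cdot(a_\alpha v_\alpha)&\text{in the equation for }a_\alpha,\\
\nabla|v_\alpha|^2,\ \nabla\varphi_\alpha(a_\alpha)&\text{in the equation for }v_\alpha,\ \alpha\in\U,\\
v_\alpha\cdot\nabla v_\alpha,\ v_\alpha\times B,\ \nabla\varphi_\alpha(a_\alpha)&\text{in the equation for }v_\alpha,\ \alpha\in\D,\\
a_\alpha v_\alpha&\text{in the equation for }E,
\end{array}
\]
where $\varphi_\alpha$ is smooth and vanishes to second order at $0$. Let $W$ be the vector formed by $U$ and the functions $h_\alpha'(n_\alpha)-h_\alpha'(\bar n_\alpha)$. We shall use two consequences of this list.
\begin{itemize}
\item[(G1)] $G$ is a linear combination of products $W_lW_{l'}$ and $W_l\partial_iW_{l'}$.
\item[(G2)] $G=g_0+\sum_{i=1}^d\partial_ig_i$ with $Pg_0=g_0$. Here $g_0$ is a linear combination of products $U_lU_{l'}$ and $U_l\partial_iU_{l'}$. Each $g_i$ with $i\geq1$ is a linear combination of products $U_lF(U_{l'})$, with $F$ smooth and $F(0)=0$.
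\end{itemize}

\section{Energy estimates}

In this section we assume \eqref{H}. We let $U\in C([0,T];H^N)\cap C^1([0,T];H^{N-1})$, $N>\frac d2+5$, be a solution of \eqref{EM}--\eqref{London} such that $\sup_{[0,T]}\|U\|_\infty$ is small. All constants are independent of $T$. We write
\[
\K(t)=\|\nabla U\|_\infty+\|U\|_\infty^2+\|PU\|_\infty,\qquad\rho_j=\rho_j(W),\qquad U^j=\Delta_jU,
\]
and use the superscript $j$ in the same way for other functions. By \eqref{London}, \eqref{Cauchy} and $\A(0)=\A(0)P$,
\begin{equation}\label{Kbound}
\|B\|_\infty+\sum_{\alpha\in\D}\|u_\alpha\|_\infty+\|\partial_tU\|_\infty\lesssim\K(t).
\end{equation}
By \eqref{Moser} and \eqref{rho},
\begin{equation}\label{rhosum}
\|U^j\|\lesssim\rho_j,\qquad\sum_j2^{2jk}\rho_j^2\lesssim\|U\|_{\dot H^k}^2\quad(1<k\leq N).
\end{equation}

We first estimate the $L^2$ norm and the rapidly relaxing component $PU$.

\begin{lemma}\label{basic}
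For $0\leq t\leq T$ we have $\|U(t)\|\lesssim\|U_0\|$. Moreover, for $p\in\{2,\infty\}$,
\begin{equation}\label{fast}
\|PU(t)\|_p\lesssim e^{-\kappa t}\|U_0\|_p+\int_0^te^{-\kappa(t-\tau)}\big(\|\nabla U\|_p+\|U\|_\infty\|U\|_p\big)d\tau.
\end{equation}
\end{lemma}

\begin{proof}
The physical energy
\[
\int\bigg\{\sum_\alpha\Big(\frac{m_\alpha}2n_\alpha|u_\alpha|^2+\int_{\bar n_\alpha}^{n_\alpha}\big(h_\alpha(z)-h_\alpha(\bar n_\alpha)\big)dz\Big)+\frac{|E|^2+|B|^2}2\bigg\}dx
\]
is equivalent to $\|U\|^2$. Its time derivative is $-\sum_\alpha m_\alpha\nu_\alpha\int n_\alpha|u_\alpha|^2dx\leq0$, which proves the first claim. For the second, write
\[
\partial_tPU=\A(0)PU+P\big(\A(D)-\A(0)\big)U+PG.
\]
The last two terms are bounded pointwise by $C(|\nabla U|+|U|^2)$, so \eqref{fast} follows from \eqref{Hurwitz}.
\end{proof}

Next comes the energy estimate for a high frequency block. It is essential that no term linear in $\|U\|_\infty$ appears on its right side.

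\begin{lemma}\label{block}
For $j\geq0$, define
\begin{equation}\label{Ej}
\mathcal E_j=\frac12\int\Big\{\sum_\alpha\big(h_\alpha'(n_\alpha)|n_\alpha^j|^2+m_\alpha n_\alpha|u_\alpha^j|^2\big)+|E^j|^2+|B^j|^2\Big\}dx
+\sum_{\alpha\in\U}m_\alpha\int n_\alpha^j\,u_\alpha\cdot u_\alpha^j\,dx.
\end{equation}
Then $\mathcal E_j\sim\|U^j\|^2$ and
\begin{equation}\label{block1}
\frac d{dt}\mathcal E_j+\kappa\|\Pi U^j\|^2\lesssim\K(t)\rho_j^2.
\end{equation}
\end{lemma}

\begin{proof}
The equivalence holds because $\|U\|_\infty$ is small. In this proof, $\mathcal R$ denotes any function with $\|\mathcal R\|\lesssim\K\rho_j$. Put
\[
J_\alpha=n_\alpha u_\alpha^j+u_\alpha n_\alpha^j.
\]
We have $\Delta_j(n_\alpha u_\alpha)=J_\alpha+R_j(n_\alpha-\bar n_\alpha,u_\alpha)$. Hence, by \eqref{LP2},
\begin{equation}\label{blockn}
\partial_tn_\alpha^j+\nabla\cdot J_\alpha=\mathcal R,\qquad
\partial_tE^j-\nabla\times B^j=-\sum_\alpha q_\alpha J_\alpha+\mathcal R.
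\end{equation}
Since also $\partial_tB^j=-\nabla\times E^j$, we get
\begin{equation}\label{blockM}
\frac12\frac d{dt}\big(\|E^j\|^2+\|B^j\|^2\big)=-\sum_\alpha q_\alpha(J_\alpha,E^j)+O(\K\rho_j^2).
\end{equation}
We now fix a species and omit the index $\alpha$. By \eqref{LP2} again,
\begin{equation}\label{blockh}
\Delta_j\nabla h(n)=h'(n)\nabla n^j+\mathcal R=\nabla\big(h'(n)n^j\big)+\mathcal R.
\end{equation}

Suppose first that the species is undamped. From \eqref{Bernoulli}, \eqref{LP2} and \eqref{blockh},
\[
m\partial_tu^j+\nabla\Phi=qE^j+\mathcal R,\qquad\Phi=h'(n)n^j+m\,u\cdot u^j.
\]
The energy density of this species in \eqref{Ej} is
\[
e=\tfrac12h'(n)|n^j|^2+\tfrac12mn|u^j|^2+mn^ju\cdot u^j.
\]
Its derivatives with respect to $n^j$ and $u^j$ are exactly $\Phi$ and $mJ$. The time derivatives of its coefficients are $O(\K)$ by \eqref{Kbound}. Therefore
\begin{equation}\label{blockU}
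\begin{aligned}
\frac d{dt}\int e\,dx&=-(\Phi,\nabla\cdot J)-(J,\nabla\Phi)+q(J,E^j)+O(\K\rho_j^2)\\
&=q(J,E^j)+O(\K\rho_j^2).
\end{aligned}
\end{equation}

Suppose next that the species is damped. By \eqref{LP1} and \eqref{Kbound}, $\Delta_j(u\times B)=\mathcal R$. Using \eqref{LP2}, \eqref{blockn} and \eqref{blockh}, we obtain
\begin{gather*}
\partial_tn^j+u\cdot\nabla n^j+\nabla\cdot(nu^j)=\mathcal R,\\
m(\partial_tu^j+u\cdot\nabla u^j)+\nabla\big(h'(n)n^j\big)=qE^j-m\nu u^j+\mathcal R.
\end{gather*}
Multiply these equations by $h'(n)n^j$ and $nu^j$, respectively, and integrate. The pressure terms cancel, and the transport terms are $O(\K\rho_j^2)$ after an integration by parts. By \eqref{Kbound} we also have $nu^j=J+\mathcal R$ for a damped species. Consequently
\begin{equation}\label{blockD}
\frac12\frac d{dt}\int\big(h'(n)|n^j|^2+mn|u^j|^2\big)dx+m\nu\int n|u^j|^2dx=q(J,E^j)+O(\K\rho_j^2).
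\end{equation}

When \eqref{blockM} is added to \eqref{blockU} and \eqref{blockD} for all the species, the terms $q_\alpha(J_\alpha,E^j)$ cancel. This gives \eqref{block1}.
\end{proof}

So far only the damped velocities are dissipated. The remaining components are recovered by an interactive functional built from Lemma \ref{obs}.

\begin{lemma}\label{inter}
For $j\geq0$ there is a functional $\mathcal I_j$ with $0\leq\mathcal I_j\lesssim\|U^j\|^2$ such that
\begin{equation}\label{inter1}
-\frac d{dt}\mathcal I_j+\kappa2^{-4j}\|U^j\|^2\leq\|\Pi U^j\|^2+C\|U\|_\infty^2\rho_j^2.
\end{equation}
\end{lemma}

\begin{proof}
For $|\xi|\geq\frac12$, write $\A=\A(\xi)$ and define the Hermitian matrices
\[
\mathcal G(\xi)=|\xi|\int_0^{1/|\xi|}e^{\tau\A^*}\Pi e^{\tau\A}d\tau,\qquad
Q(\xi)=\int_0^{1/|\xi|}(1-|\xi|\tau)\,e^{\tau\A^*}\Pi e^{\tau\A}d\tau.
\]
An integration by parts in $\tau$ and contractivity give
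\begin{equation}\label{Gram}
\A^*Q+Q\A=\mathcal G-\Pi,\qquad0\leq Q\leq|\xi|^{-1}\mathcal G\leq|\xi|^{-1}.
\end{equation}
Set $\mathcal I_j=(Q(D)U^j,U^j)$. By \eqref{Cauchy} and \eqref{Gram},
\[
\frac d{dt}\mathcal I_j=(\mathcal G(D)U^j,U^j)-\|\Pi U^j\|^2+2\operatorname{Re}(Q(D)G^j,U^j).
\]
The Cauchy--Schwarz inequality for the nonnegative form $Q$, together with \eqref{Gram}, yields
\[
2|(Q(D)G^j,U^j)|\leq C2^{-j}\|G^j\|\,(\mathcal G(D)U^j,U^j)^{\frac12}
\leq\frac12(\mathcal G(D)U^j,U^j)+C2^{-2j}\|G^j\|^2.
\]
By (G1) and \eqref{LP1}, we have $2^{-j}\|G^j\|\lesssim\|U\|_\infty\rho_j$. Finally, $\hat U(t,\xi)\in\Cs(\xi)$, so Lemma \ref{obs} gives $(\mathcal G(D)U^j,U^j)\geq\kappa2^{-4j}\|U^j\|^2$. This proves \eqref{inter1}.
\end{proof}

Combining the last two lemmas, we can control all the high frequencies.

\begin{lemma}\label{high}
For $0\leq t\leq T$ and $1<k\leq N$,
\begin{gather}
\|U(t)\|_{H^N}^2\lesssim\|U_0\|_{H^N}^2\exp\Big(C\int_0^t\K\,d\tau\Big),\label{top}\\
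\|(1-S_0)U(t)\|_{H^k}^2\lesssim(1+t)^{-\frac{N-k}2}\|U(t/2)\|_{H^N}^2+\int_{t/2}^t\K\,\|U\|_{\dot H^k}^2d\tau.\label{highdecay}
\end{gather}
\end{lemma}

\begin{proof}
Let $\mathcal L_j=\mathcal E_j-\kappa_1\mathcal I_j$, with $\kappa_1>0$ small and independent of $j$. Then $\mathcal L_j\sim\|U^j\|^2$, and \eqref{block1}, \eqref{inter1} imply
\begin{equation}\label{Lyap}
\frac d{dt}\mathcal L_j+\kappa2^{-4j}\mathcal L_j\lesssim\K(t)\rho_j^2,\qquad j\geq0.
\end{equation}
Integrate over $[0,t]$, multiply by $2^{2jN}$ and sum over $j\geq0$. By \eqref{rhosum} and Lemma \ref{basic},
\[
\|U(t)\|_{H^N}^2\lesssim\|U_0\|_{H^N}^2+\int_0^t\K\,\|U\|_{H^N}^2d\tau.
\]
Gronwall's inequality gives \eqref{top}.

Integrating \eqref{Lyap} over $[t/2,t]$ instead, we find
\[
\mathcal L_j(t)\leq e^{-\kappa2^{-4j}t/2}\mathcal L_j(t/2)+C\int_{t/2}^t\K\rho_j^2\,d\tau.
\]
For $j\geq0$ we have $2^{2jk}e^{-\kappa2^{-4j}t/2}\lesssim2^{2jN}(1+t)^{-(N-k)/2}$. Multiplying by $2^{2jk}$ and summing gives \eqref{highdecay}.
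\end{proof}

The last lemma of this section deals with the low frequencies.

\begin{lemma}\label{lownl}
Let $1<k\leq N$, and put $[U]_0=\|U\|_{H^1}$ and $[U]_k=\|U\|_{\dot H^k}$. For $l\in\{0,k\}$,
\begin{equation}\label{low1}
\begin{aligned}
\big\|S_0\big(U(t)-e^{t\A(D)}U_0\big)\big\|_{\dot H^l}
\lesssim{}&(1+t)^{-\frac{l+1}2-\frac d4}\int_0^{t/2}\|U\|_{H^1}^2d\tau\\
&+\int_{t/2}^t(1+t-\tau)^{-\frac12}\|U\|_\infty[U]_l\,d\tau.
\end{aligned}
\end{equation}
If $l+s>0$, then
\begin{equation}\label{low2}
\|S_0e^{t\A(D)}U_0\|_{\dot H^l}\lesssim(1+t)^{-\frac{l+s}2}\|U_0\|_{\dot B^{-s}_{2,\infty}}.
\end{equation}
Furthermore,
\begin{equation}\label{low3}
\|S_0B(t)\|\lesssim e^{-\kappa t}\|U_0\|+\int_0^te^{-\kappa(t-\tau)}\|U\|_\infty\|\nabla U\|\,d\tau.
\end{equation}
\end{lemma}

\begin{proof}
Since $\hat U(t,\xi)\in\Cs(\xi)$ for all $t$, we also have $\hat G=\partial_t\hat U-\A(\xi)\hat U\in\Cs(\xi)$. Let $g=(g_0,\dots,g_d)$ be as in (G2). For $0<|\xi|\leq1$ and $\sigma\geq0$, parts (i) and (ii) of Lemma \ref{low} give
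\[
|e^{\sigma\A(\xi)}\hat G|\lesssim e^{-\kappa|\xi|^2\sigma}|e^{\sigma\A(\xi)/2}\hat G|\lesssim b(\sigma,\xi)|\hat g|,\qquad
b(\sigma,\xi)=e^{-\kappa\sigma}+|\xi|e^{-\kappa|\xi|^2\sigma}.
\]
This kernel satisfies
\[
\big\||\xi|^lb(\sigma,\cdot)\big\|_{L^2(|\xi|\leq1)}\lesssim(1+\sigma)^{-\frac{l+1}2-\frac d4},\qquad
\sup_{|\xi|\leq1}b(\sigma,\xi)\lesssim(1+\sigma)^{-\frac12}.
\]
On the other hand,
\[
\|g\|_1\lesssim\|U\|_{H^1}^2,\qquad\|S_0g\|_{\dot H^l}\lesssim\|U\|_\infty[U]_l.
\]
For $l=k$, the second bound follows from \eqref{product}, \eqref{Moser} and $\|S_0f\|_{\dot H^k}\leq\|f\|_{\dot H^{k-1}}$. In Duhamel's formula we use the first bound of each pair on $[0,t/2]$ and the second on $[t/2,t]$. This proves \eqref{low1}.

Estimate \eqref{low2} follows from Lemma \ref{low}(i) and
\[
\sum_{j\leq1}2^{2j(l+s)}e^{-\kappa4^jt}\lesssim(1+t)^{-(l+s)}.
\]
Finally, (G1) gives $\||\xi|\hat G\|_{L^2(|\xi|\leq1)}\lesssim\|U\|_\infty\|\nabla U\|$. Hence \eqref{low3} follows from Lemma \ref{low}(iii) and Duhamel's formula.
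\end{proof}

\section{The proofs of our main results}

System \eqref{EM} is symmetrizable hyperbolic for positive densities. We use the classical local theory, see \cite{Kato} and \cite[Chapter 10]{BGS}. For data in $H^N$, $N>\frac d2+1$, with densities bounded below by a positive constant, there is a unique solution in $C([0,T];H^N)\cap C^1([0,T];H^{N-1})$ for some $T>0$. It can be continued as long as its $H^N$ norm stays bounded and the densities stay in a compact subset of $(0,\infty)$.

Put $s_1=\frac12$ and $s_2=s_3=0$. We make the a priori assumption
\begin{equation}\label{apriori}
X(T)=\sup_{0\leq t\leq T}\Big\{(1+t)^{\frac{s_d}2}\|U\|_{H^1}+(1+t)^{\frac12}\|U\|_\infty+(1+t)\big(\|\nabla U\|_\infty+\|PU\|_\infty\big)\Big\}\leq\delta,
\end{equation}
where $\delta>0$ is small. Then Section 3 applies, and $\K(t)\leq2\delta(1+t)^{-1}$. The next lemma is used both to close \eqref{apriori} and to obtain the final decay rates.

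\begin{lemma}\label{decay}
Let $1-\frac d2\leq s\leq\frac d2$, $k>1$ and $N>3k+2s$, and put $s_+=\max\{s,0\}$. If \eqref{apriori} holds with $\delta$ sufficiently small, depending on $N$, $k$ and $s$, then
\begin{equation}\label{Z}
Z=\sup_{0\leq t\leq T}\Big\{(1+t)^{\frac{s_+}2}\|U\|+(1+t)^{\frac{k+s}2}\|U\|_{\dot H^k}\Big\}\lesssim Y,
\qquad Y=\|U_0\|_{H^N}+\|U_0\|_{\dot B^{-s}_{2,\infty}}.
\end{equation}
\end{lemma}

\begin{proof}
We start with the high frequencies. By \eqref{top}, \eqref{highdecay} and $\int_{t/2}^t\K\,d\tau\lesssim\delta$,
\[
\|(1-S_0)U(t)\|_{H^k}^2\lesssim Y^2(1+t)^{-\frac{N-k}2+C\delta}+\delta Z^2(1+t)^{-(k+s)}.
\]
Our assumption on $N$ means that $\frac{N-k}2>k+s$. Thus, for small $\delta$,
\begin{equation}\label{Zhigh}
\|(1-S_0)U(t)\|_{H^k}\lesssim(Y+\sqrt\delta Z)(1+t)^{-\frac{k+s}2}.
\end{equation}

We next consider the low frequencies. If $s\leq0$, the $L^2$ part of \eqref{Z} is contained in Lemma \ref{basic}. It is therefore enough to treat $l\in\{0,k\}$ with $l+s>0$. Since $k+s\geq s_+$, we have $\|U\|_{H^1}\lesssim Z(1+t)^{-s_+/2}$. Using \eqref{apriori} and $s_d+s_+<2$, we get
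\[
\int_0^{t/2}\|U\|_{H^1}^2d\tau\lesssim\delta Z(1+t)^{1-\frac{s_d+s_+}2}.
\]
For each $d\in\{1,2,3\}$ one has $\frac12-\frac d4-\frac{s_d}2\leq0$. Hence the first term on the right of \eqref{low1} is at most $C\delta Z(1+t)^{-(l+s)/2}$. The second term obeys the same bound, because
\[
[U]_l\lesssim Z(1+\tau)^{-\frac{l+s}2},\qquad
\int_{t/2}^t(1+t-\tau)^{-\frac12}(1+\tau)^{-\frac12}d\tau\lesssim1.
\]
Together with \eqref{low2}, this shows that
\begin{equation}\label{Zlow}
\|S_0U(t)\|_{\dot H^l}\lesssim(Y+\delta Z)(1+t)^{-\frac{l+s}2}.
\end{equation}
Adding \eqref{Zhigh} and \eqref{Zlow} gives $Z\lesssim Y+\sqrt\delta Z$. Since $Z$ is finite, \eqref{Z} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th1}]
Take $s=1-\frac d2$. For $d=2,3$ we have $H^N\subset\dot B^{d/2-1}_{2,\infty}$, so that $Y\lesssim Y_0$ in every dimension. Since
\[
3\Big(\frac d2+1\Big)+2s=\frac d2+5<N,
\]
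we can choose $k>\frac d2+1$ with $N>3k+2s$. Fix $\delta$ as in Lemma \ref{decay} and assume \eqref{apriori}.

By \eqref{Z} and \eqref{GN}, we have $\|\nabla^iU(t)\|_\infty\lesssim Y_0(1+t)^{-\gamma_i}$ for $i=0,1$. Here, with $\theta=(i+\frac d2)/k$,
\[
\gamma_i=(1-\theta)\frac{s_+}2+\theta\,\frac{k+s}2\geq\frac{\theta k+s}2=\frac{i+1}2.
\]
The inequality is strict when $d=3$, because $s<0$ in that case. Let $\gamma=\min\{\gamma_1,2\gamma_0\}$, so that $\gamma\geq1$, with $\gamma>1$ when $d=3$. By \eqref{fast} with $p=\infty$,
\begin{equation}\label{Kdecay}
\K(t)\lesssim Y_0(1+t)^{-\gamma}.
\end{equation}
Since $s_+=s_d$, estimate \eqref{Z} also gives $\|U\|_{H^1}\lesssim Y_0(1+t)^{-s_d/2}$. We conclude that $X(T)\leq CY_0$, with $C$ independent of $T$.

The function $X$ is continuous and $X(0)\lesssim Y_0$. If $Y_0$ is small compared with $\delta$, then \eqref{apriori} therefore holds on the whole maximal interval of existence. On this interval $n_\alpha\geq\bar n_\alpha/2$. Moreover, \eqref{top} and \eqref{Kdecay} give $\|U(t)\|_{H^N}\lesssim Y_0(1+t)^{CY_0}$, and $\|U(t)\|_{H^N}\lesssim Y_0$ when $d=3$. Hence the solution is global and satisfies \eqref{main}.
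\end{proof}

\begin{proof}[Proof of Theorem \ref{Th2}]
The assumptions imply $N>\frac d2+5$. We have just shown that $X(T)\lesssim Y_0$ for every $T$. Thus, for small $Y_0$, Lemma \ref{decay} applies with the present $s$ and $k$. Interpolating between the two bounds in \eqref{Z} gives \eqref{decay1}.

By \eqref{decay1} and \eqref{main},
\[
\|\nabla U\|+\|U\|_\infty\|U\|\lesssim(1+t)^{-\frac{1+s}2}.
\]
So \eqref{fast} with $p=2$ gives the stated bounds for $E$ and the velocities.

By \eqref{GN} and \eqref{decay1}, we have $\|U\|_\infty\lesssim(1+t)^{-\frac d4-\frac s2}$. Hence \eqref{low3} yields
\[
\|S_0B(t)\|\lesssim(1+t)^{-\frac d4-\frac12-s}.
\]
The same bound holds for $\|(1-S_0)B\|\lesssim\|U\|_{\dot H^k}$, because $k\geq\frac d2+1+s$. This proves (2).

For (3), let $V(t,\xi)=e^{t\A(\xi)}\hat U_0(\xi)$. The function $\hat U_0$ is bounded and continuous, and its component $a_\alpha$ has modulus $\eta>0$ at $\xi=0$. By \eqref{linear}, the time derivative of this component of $V$ is $O(|\xi|)$. Hence, for any fixed $t_0$, we have $|V(t_0,\xi)|\geq\eta/2$ when $|\xi|$ is small. For such $\xi$ and $t\geq t_0$, \eqref{diss} and Lemma \ref{low}(ii) give
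\[
|V(t,\xi)|^2\geq\frac{\eta^2}4-C\int_{t_0}^t(e^{-\kappa\tau}+|\xi|)^2d\tau
\geq\frac{\eta^2}4-Ce^{-2\kappa t_0}-C|\xi|^2t.
\]
Fix $t_0$ large. For large $t$ we then have $|V(t,\xi)|\geq\eta/4$ on a ball of radius $\kappa t^{-1/2}$, and so
\[
\|S_0e^{t\A(D)}U_0\|\geq\kappa t^{-d/4}.
\]
On the other hand, \eqref{low1} with $l=0$ and the bounds already proved give
\[
\big\|S_0\big(U(t)-e^{t\A(D)}U_0\big)\big\|\lesssim t^{-\frac12-\frac d4}\int_0^t(1+\tau)^{-\frac d2}d\tau+t^{\frac12-\frac d2-\frac d4}.
\]
The right side is $o(t^{-d/4})$ for $d\geq2$. This proves (3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th3}]
(1) Suppose that $c_\alpha=c_\beta=c$ for distinct $\alpha,\beta\in\U$, and that the conclusion of Theorem \ref{Th1} holds. Let $V_0$ be a Schwartz function satisfying the linear constraints \eqref{Gauss}, \eqref{London}, and let $U_\epsilon$ be the solution with data $\epsilon V_0$. By \eqref{main}, its nonlinear term $G$ is $O(\epsilon^2)$ in $H^{N-1}$ on bounded time intervals. Hence $U_\epsilon(t)/\epsilon\to e^{t\A(D)}V_0$ in $H^{N-1}$ as $\epsilon\to0$, and \eqref{main} implies
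\begin{equation}\label{lindecay}
\|e^{t\A(D)}V_0\|_\infty\lesssim(1+t)^{-\frac12}Y_0(V_0),
\end{equation}
where $Y_0(V_0)$ is the norm \eqref{Y0} of $V_0$.

Now take a nonzero Schwartz solution $(b,w)$, defined for all $t\in\R$, of the acoustic system
\[
\partial_tb+c\nabla\cdot w=0,\qquad\partial_tw+c\nabla b=0,\qquad\nabla\times w=0.
\]
Define $V$ by $(a_\alpha,v_\alpha)=\omega_\beta(b,w)$ and $(a_\beta,v_\beta)=-\omega_\alpha(b,w)$, with all other components zero. Its charge and current vanish, so $V$ solves the linearized system and satisfies the constraints. Since $|\hat V(t,\xi)|$ does not depend on $t$, neither does $Y_0(V(t))$. Applying \eqref{lindecay} to $V_0=V(-t)$ and letting $t\to\infty$ gives $V(0)=0$, a contradiction.

(2) Let $\alpha,\beta$ be the two species. Let $(n,u)$ be an irrotational solution of the isentropic Euler equations with their common mass, equilibrium density and pressure law. Set $(n_\alpha,u_\alpha)=(n_\beta,u_\beta)=(n,u)$ and $E=B=0$, and keep all other species at equilibrium. The charge and current vanish, so this is a solution of \eqref{EM}--\eqref{London}.

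The isentropic Euler equations with $p(n)=n^2$ have smooth irrotational data which are arbitrarily small perturbations of a constant state, supported in a fixed ball, and whose classical solutions have finite lifespan. This is due to Lax \cite{Lax} for $d=1$, Rammaha \cite{Rammaha} for $d=2$ and Sideris \cite{Sideris} for $d=3$. The claim follows from the local uniqueness for \eqref{EM}.

(3) Let $\alpha\in\U$. Since $\nabla\cdot\Omega_\alpha=0$ by \eqref{Gauss}, we have
\[
(\partial_t+u_\alpha\cdot\nabla)\Omega_\alpha=\Omega_\alpha\cdot\nabla u_\alpha-\Omega_\alpha\nabla\cdot u_\alpha.
\]
Integration along particle paths gives
\[
\|\Omega_\alpha(0)\|_\infty\leq(1+t)^{C\kappa_0}\|\Omega_\alpha(t)\|_\infty\lesssim(1+t)^{C\kappa_0-\frac12},
\]
where $C$ in the exponent is an absolute constant. If $C\kappa_0<\frac12$, letting $t\to\infty$ shows that $\Omega_\alpha(0)=0$. Hence \eqref{London} holds for all times.
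\end{proof}

\begin{thebibliography}{99}
\small
\bibitem{BCD} H. Bahouri, J.-Y. Chemin, R. Danchin, \emph{Fourier Analysis and Nonlinear Partial Differential Equations}. Springer, 2011.
\bibitem{BZ} K. Beauchard, E. Zuazua, Large time asymptotics for partially dissipative hyperbolic systems. \emph{Arch. Ration. Mech. Anal.} 199 (2011).
\bibitem{BGS} S. Benzoni-Gavage, D. Serre, \emph{Multidimensional Hyperbolic Partial Differential Equations}. Oxford University Press, 2007.
\bibitem{CTZ} Y.-P. Choi, H. Tang, W. Zou, Global existence and time decay for a bipolar Euler--Poisson system with one pressureless and undamped fluid. arXiv:2609.10959 (2026).
\bibitem{Danchin} R. Danchin, Global existence in critical spaces for compressible Navier--Stokes equations. \emph{Invent. Math.} 141 (2000).
\bibitem{DIP} Y. Deng, A. D. Ionescu, B. Pausader, The Euler--Maxwell system for electrons: global solutions in 2D. \emph{Arch. Ration. Mech. Anal.} 225 (2017).
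\bibitem{Duan} R.-J. Duan, Global smooth flows for the compressible Euler--Maxwell system: the relaxation case. \emph{J. Hyperbolic Differ. Equ.} 8 (2011).
\bibitem{DuanVML} R.-J. Duan, Global smooth dynamics of a fully ionized plasma with long-range collisions. \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 31 (2014).
\bibitem{DLZ} R.-J. Duan, Q. Liu, C. Zhu, The Cauchy problem on the compressible two-fluids Euler--Maxwell equations. \emph{SIAM J. Math. Anal.} 44 (2012).
\bibitem{DLZ2} R.-J. Duan, Q. Liu, C. Zhu, Darcy's law and diffusion for a two-fluid Euler--Maxwell system with dissipation. \emph{Math. Models Methods Appl. Sci.} 25 (2015).
\bibitem{GM} P. Germain, N. Masmoudi, Global existence for the Euler--Maxwell system. \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} 47 (2014).
\bibitem{Guo} Y. Guo, Smooth irrotational flows in the large to the Euler--Poisson system in $\R^{3+1}$. \emph{Comm. Math. Phys.} 195 (1998).
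\bibitem{GIP} Y. Guo, A. D. Ionescu, B. Pausader, Global solutions of the Euler--Maxwell two-fluid system in 3D. \emph{Ann. of Math.} 183 (2016).
\bibitem{GW} Y. Guo, Y. Wang, Decay of dissipative equations and negative Sobolev spaces. \emph{Comm. Partial Differential Equations} 37 (2012).
\bibitem{Haraux} A. Haraux, Une remarque sur la stabilisation de certains syst\`emes du deuxi\`eme ordre en temps. \emph{Portugal. Math.} 46 (1989).
\bibitem{HK} T. Hosono, S. Kawashima, Decay property of regularity-loss type and application to some nonlinear hyperbolic-elliptic system. \emph{Math. Models Methods Appl. Sci.} 16 (2006).
\bibitem{Kato} T. Kato, The Cauchy problem for quasi-linear symmetric hyperbolic systems. \emph{Arch. Ration. Mech. Anal.} 58 (1975).
\bibitem{Komornik} V. Komornik, Rapid boundary stabilization of linear distributed systems. \emph{SIAM J. Control Optim.} 35 (1997).
\bibitem{Lax} P. D. Lax, Development of singularities of solutions of nonlinear hyperbolic partial differential equations. \emph{J. Math. Phys.} 5 (1964).
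\bibitem{LZ} Y. Lei, H. Zhao, Negative Sobolev spaces and the two-species Vlasov--Maxwell--Landau system in the whole space. \emph{J. Funct. Anal.} 267 (2014).
\bibitem{London} F. London, \emph{Superfluids, Vol. I: Macroscopic Theory of Superconductivity}. Wiley, 1950.
\bibitem{Peng} Y.-J. Peng, Global existence and long-time behavior of smooth solutions of two-fluid Euler--Maxwell equations. \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 29 (2012).
\bibitem{Rammaha} M. A. Rammaha, Formation of singularities in compressible fluids in two-space dimensions. \emph{Proc. Amer. Math. Soc.} 107 (1989).
\bibitem{Sideris} T. C. Sideris, Formation of singularities in three-dimensional compressible fluids. \emph{Comm. Math. Phys.} 101 (1985).
\bibitem{SS} V. Sohinger, R. M. Strain, The Boltzmann equation, Besov spaces, and optimal time decay rates in $\R^n_x$. \emph{Adv. Math.} 261 (2014).
\bibitem{UWK} Y. Ueda, S. Wang, S. Kawashima, Dissipative structure of the regularity-loss type and time asymptotic decay of solutions for the Euler--Maxwell system. \emph{SIAM J. Math. Anal.} 44 (2012).
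\bibitem{XXK} J. Xu, J. Xiong, S. Kawashima, Global well-posedness in critical Besov spaces for two-fluid Euler--Maxwell equations. \emph{SIAM J. Math. Anal.} 45 (2013).
\end{thebibliography}

\end{document}
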